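\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}
\title[Prescribed local dimensions]{Self-similar measures with prescribed local dimensions and multifractal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a self-similar measure on the line and let $f_\mu(\alpha)$ be the Hausdorff dimension of the set of points where $\mu$ has local dimension $\alpha$. Rutar asked whether $f_\mu$ is always the maximum of finitely many concave functions. We show that it is not, and that on an interval $f_\mu$ can be as irregular as the spectrum of a general measure.

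Given $0<a<b$ and $0\le\theta<\min(a,1)$, we construct a one-parameter family of equicontractive self-similar measures whose spectra, restricted to $(a,b)$, include every function with values in $\{-\infty\}\cup[0,\theta]$ whose superlevel sets are analytic (Suslin). This condition on the superlevel sets is necessary.

We also prove that if $A\subseteq(1,\infty)$ is an analytic set with a least and a greatest element, then $\{1\}\cup A$ is precisely the set of local dimensions of a self-similar measure that has bounded density and whose support is an interval. In particular, the set of local dimensions of a self-similar measure can have uncountably many components, and need not be closed, or even Borel.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of which sets can be the set of local dimensions of a self-similar measure, and which functions can be its multifractal spectrum. Under the open set condition the local dimensions form a closed interval on which the spectrum is concave \cite{AP,CM}.

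Overlaps can destroy both properties. Hu and Lau \cite{HL} found an isolated local dimension for the third convolution power of the Cantor measure, and further examples of this kind appear in \cite{Sh,HH}. Testud \cite{Te} gave examples where the local dimensions fill two disjoint intervals. An explanation was developed in \cite{HHM} and by Hare, Hare and Ng in \cite{HHN}. The support of a measure of finite type contains a large relatively open set, the truly essential class, on which the local dimensions form an interval (under a positivity assumption). Any other values come from the small set that remains.

Subsequent results all describe a structure with finitely many pieces. Under the finite neighbour condition and some technical hypotheses, Hare and Rutar \cite{HR} proved that the set of local dimensions is a finite union of compact intervals, and Rutar \cite{Ru} proved that the spectrum is the maximum of finitely many concave functions. K.~G.~Hare \cite{Ha} showed that the number of intervals, or of isolated points, can be arbitrarily large. To our knowledge these are the most complicated sets of local dimensions exhibited so far. In the second of the questions that close the introduction of \cite{Ru}, Rutar asked whether the spectrum of \emph{every} self-similar measure is the maximum of finitely many concave functions.

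We answer this question negatively by solving the inverse problem behind it. Fix $0<a<b$ and $0\le\theta<\min(a,1)$. We prove in Theorem \ref{thm:main} that every function $f:(a,b)\to\{-\infty\}\cup[0,\theta]$ for which the sets $\{f>s\}$ are analytic is the restriction to $(a,b)$ of the spectrum of a self-similar measure on $\mathbb R$. This includes all Borel functions with these values. The contractions have the form $(x+j)/d$ or $(x+j-t)/d$, with $d$ and $j$ integers, and the real number $t$ is the only part of the construction that depends on $f$. The spectrum of any measure on $\mathbb R$ has analytic superlevel sets and is bounded by $\min(\alpha,1)$. So, within the stated range, self-similarity places no restriction at all on the spectrum (Corollary \ref{cor:char}). When $a>1$ we can also identify all the local dimensions outside $(a,b)$. It follows that $\{1\}\cup A$ is the set of local dimensions of a self-similar measure for every non-empty compact $A\subseteq(1,\infty)$, and more generally for every analytic $A\subseteq(1,\infty)$ with a least and a greatest element (Corollary \ref{cor:sets}).

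The method comes from the treatment of Cantor-like measures in Sections 5 and 6 of \cite{HHN}. There the entries of the transition matrices are the individual probabilities $p_{dx-y+i-1}$. Equal column sums force the local dimension to be $1$ on the truly essential class, while setting some probabilities equal to zero creates loop classes outside that class. Deleting contractions so as to keep chosen Cantor sets out of the essential class is also the device of \cite{Ha}. We use this freedom to write a finite automaton into the matrices. The new ingredient is the translation by $t$. At every scale it starts a fresh copy of the automaton, which takes its instructions from the base $d$ digits of $t$. If any copy rejects the digits of a point $x$, then $x$ falls into the analogue of the truly essential class. In this way one real number imposes infinitely many conditions on the remaining points.

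Measures with prescribed spectra were constructed by Buczolich and Seuret \cite{BS} and by Barral \cite{Ba}, but those constructions do not produce self-similar measures. In the other direction, the increasing part of the spectrum of a self-similar measure obeys the multifractal formalism under weak forms of separation; see \cite{FL,Fe,BF}.

Section \ref{sec:prelim} contains the notation and two facts about analytic sets. In Section \ref{sec:freq} we show that automata of a fixed size can prescribe any analytic set of limiting frequencies. In Section \ref{sec:measures} we build the measures and prove the main results. Examples are given in Section \ref{sec:examples}.

\section{Notation and Preliminary Results}\label{sec:prelim}

\subsection{Self-similar measures and local dimensions}

Let $d\ge2$ be an integer. Given a finite set of real numbers $e$, called \emph{digits}, and probabilities $p_e>0$ with sum $1$, we consider the iterated function system (IFS) $S_e(x)=(x+e)/d$. Its self-similar measure is the unique probability measure $\mu$ with
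\begin{equation}\label{eq:ss}
\mu(E)=\sum_e p_e\,\mu(dE-e)
\end{equation}
for all Borel sets $E$. The support of $\mu$ is the self-similar set $K$. It consists of the sums $x=\sum_{n\ge1}e_nd^{-n}$ in which every $e_n$ is a digit, and we call $(e_n)$ a \emph{coding} of $x$. We write $B(x,r)=[x-r,x+r]$ and denote the Lebesgue measure of $E$ by $|E|$.

\begin{definition}
Let $\nu$ be a Borel probability measure on $\mathbb R$. The \textbf{local dimension} of $\nu$ at $x\in\operatorname{supp}\nu$ is
\[
\dim_{loc}\nu(x)=\lim_{r\to0^+}\frac{\log\nu(B(x,r))}{\log r},
\]
when the limit exists. We put $E_\nu(\alpha)=\{x\in\operatorname{supp}\nu:\dim_{loc}\nu(x)=\alpha\}$. The \textbf{multifractal spectrum} of $\nu$ is $f_\nu(\alpha)=\dim_HE_\nu(\alpha)$.
\end{definition}

The Hausdorff dimension $\dim_H$ and the packing dimension $\dim_P$ of the empty set are taken to be $-\infty$. The upper local dimension is defined with $\limsup$ in place of the limit. By monotonicity, these limits may be computed along any geometric sequence of radii.

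\subsection{Analytic sets}

A subset of a Polish space is \emph{analytic} if it is empty or a continuous image of $\{0,1,2,\dots\}^{\mathbb N}$. Borel sets are analytic. The analytic sets are closed under countable unions, countable intersections, continuous images and continuous preimages, and every non-degenerate interval contains an analytic set that is not Borel \cite[Section 14]{Ke}.

\begin{definition}
A function $f$ from an interval to $[-\infty,\infty)$ is \textbf{upper semianalytic} if $\{f>s\}$ is analytic for every real $s$.
\end{definition}

The next fact follows by a standard argument; compare \cite{MM}. It is needed only to show that the hypothesis of our main theorem is necessary.

\begin{proposition}\label{prop:nec}
For every Borel probability measure $\nu$ on $\mathbb R$, the function $f_\nu$ is upper semianalytic.
\end{proposition}

\begin{proof}
The set $\{(\alpha,x):x\in E_\nu(\alpha)\}$ is Borel, and for $s<0$ its projection is $\{f_\nu>s\}$. Suppose $s\ge0$. By Frostman's lemma for Borel sets \cite[Chapter 8]{Ma}, $f_\nu(\alpha)>s$ if and only if there are a probability measure $\rho$ on $\mathbb R$ and a rational $s'>s$ such that
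\[
\rho(E_\nu(\alpha))=1\quad\text{and}\quad\iint|x-y|^{-s'}d\rho(x)\,d\rho(y)<\infty .
\]
The measure of a section of a Borel set is a jointly Borel function of the parameter and the measure \cite[17.25]{Ke}, and the double integral is lower semicontinuous in $\rho$. So these conditions define a Borel set of pairs $(\alpha,\rho)$, whose projection is $\{f_\nu>s\}$.
\end{proof}

We regard $\mathbb N=\{1,2,\dots\}$ as a binary tree. A \emph{branch} is a sequence $(v_k)_{k\ge0}$ with $v_0=1$ and $v_{k+1}\in\{2v_k,2v_k+1\}$. Note that $2^k\le v_k<2^{k+1}$.

\begin{lemma}\label{lem:tree}
Let $\Lambda\subseteq\mathbb R^4$ be a non-empty analytic set. There is a map $v\mapsto\lambda(v)$ from $\mathbb N$ to $\Lambda$ such that $\lambda(v_k)$ converges along every branch, and the set of these limits is exactly $\Lambda$.
\end{lemma}

\begin{proof}
Let $\psi:\{0,1,2,\dots\}^{\mathbb N}\to\Lambda$ be continuous and onto. After its leading $1$, the binary expansion of $v$ can be written uniquely as $0^{z_1}10^{z_2}1\cdots0^{z_j}10^r$ with $j,r\ge0$. Put $\lambda(v)=\psi(z_1,\dots,z_j,0,0,\dots)$. Each step along a branch appends one binary digit. If only finitely many of these are $1$, then $\lambda(v_k)$ is eventually constant. Otherwise they spell $0^{z_1}10^{z_2}1\cdots$ for some sequence $z$, and $\lambda(v_k)\to\psi(z)$. Every $z$ arises in this way.
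\end{proof}

\subsection{Checkers}

Let $\mathcal C=\{1,2,3,4\}$. Its elements will be called \emph{colours}. For a sequence $\kappa=(\kappa_n)_{n\ge1}$ we write $\sigma\kappa=(\kappa_{n+1})_{n\ge1}$ and $\kappa|n=\kappa_1\cdots\kappa_n$.

\begin{definition}
Let $Q$ be a finite set of \textbf{states}, with a distinguished state $q_0$, and let $\ast\notin Q$. An \textbf{instruction} is a map $Q\times\mathcal C\to Q\cup\{\ast\}$, and a \textbf{checker} is any sequence $\beta=(\beta_n)_{n\ge1}$ of instructions.

Given $q\in Q$ and $\kappa\in\mathcal C^{\mathbb N}$, put $q^{(0)}=q$ and $q^{(n)}=\beta_n(q^{(n-1)},\kappa_n)$ for as long as $q^{(n-1)}\ne\ast$. We say that $\beta$ \textbf{rejects $\kappa$ from $q$} if $q^{(n)}=\ast$ for some $n$. The \textbf{survivor set} of $\beta$ is
\[
X_\beta=\{\kappa\in\mathcal C^{\mathbb N}:\text{there is no $k\ge1$ such that $\beta$ rejects $\sigma^k\kappa$ from $q_0$}\}.
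\]
\end{definition}

Thus a checker has bounded memory, but what it does at time $n$ may depend on $n$ in an arbitrary way. In computer science such devices are known as automata with advice; see \cite{KRSZ}, for example.

\section{Survivor Sets with Prescribed Frequencies}\label{sec:freq}

Let $\Delta\subseteq\mathbb R^4$ be the set of probability vectors. For a non-empty word $u$ over $\mathcal C$, of length $|u|$, let $\fr(u)\in\Delta$ list the proportions of the four colours in $u$. We say that $n\ge2$ is a \emph{change} of $\kappa$ if $\kappa_n\ne\kappa_{n-1}$. If $n<n'$ are consecutive changes, we call $\kappa_n\cdots\kappa_{n'-1}$ a \emph{run}. It begins at $n$ and has colour $\kappa_n$ and length $n'-n$.

Fix a non-empty analytic set $\Lambda\subseteq\Delta$ and let $\lambda(v)=(\lambda_c(v))_{c\in\mathcal C}$ be given by Lemma \ref{lem:tree}. We will record the vertex $v$ in the lengths of four runs. These lengths are chosen by the usual greedy construction of a Sidon set.

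\begin{lemma}\label{lem:lengths}
There are distinct positive integers $\ell(v,c)$, for $v\in\mathbb N$ and $c\in\mathcal C$, such that
\begin{equation}\label{eq:lengths}
v\le\ell(v,c)-v^4\lambda_c(v)\le v+64v^3,
\end{equation}
and such that the sum of two distinct members of this family determines the two members.
\end{lemma}

\begin{proof}
Choose the integers in the lexicographic order of $(v,c)$. When we reach $(v,c)$, fewer than $4v$ have been chosen. So there are fewer than $64v^3$ numbers $\ell'+\ell''-\ell'''$ with $\ell',\ell'',\ell'''$ already chosen (and not necessarily distinct). At least $64v^3$ integers satisfy \eqref{eq:lengths}, and we take one that is not of this form. In particular, it differs from all earlier choices. If two different two-element subsets of the family had the same sum, they would be disjoint, and the last of the four numbers to be chosen would be of the excluded form.
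\end{proof}

Let $u_v$ be the word consisting of $\ell(v,1)$ letters $1$, followed by $\ell(v,2)$ letters $2$, $\ell(v,3)$ letters $3$ and $\ell(v,4)$ letters $4$. By \eqref{eq:lengths},
\begin{equation}\label{eq:blocks}
v^4\le|u_v|\le261v^4\quad\text{and}\quad\fr(u_v)-\lambda(v)\to0\ \text{ as }v\to\infty .
\end{equation}

\begin{proposition}\label{prop:freq}
There is a set $Q$ of $220$ states, with a distinguished state $q_0$, such that for every non-empty analytic $\Lambda\subseteq\Delta$ some checker $\beta$ on $Q$ has the following properties.
\begin{enumerate}
\item The constant sequences belong to $X_\beta$.
\item For each $\lambda\in\Lambda$ there is some $\kappa\in X_\beta$ with $\fr(\kappa|n)\to\lambda$.
\item If $\kappa\in X_\beta$ is not eventually constant, then the lengths of its runs tend to infinity. Moreover, there are $\lambda\in\Lambda$ and $n_1<n_2<\cdots$ such that each word $\kappa_{n_i+1}\cdots\kappa_{n_{i+1}}$ consists of four runs and $\fr(\kappa|n_i)\to\lambda$.
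\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1:} We define the checker. Write $(v,c)\to(v,c+1)$ for $c=1,2,3$, and $(v,4)\to(v',1)$ for $v'\in\{v,2v,2v+1\}$. Put
\[
D_c=\{\ell(v,c):v\in\mathbb N\},\qquad D_{c,c'}=\{\ell(v,c)+\ell(v',c'):(v,c)\to(v',c')\}.
\]
Choose integers $T_j>\sum_{v<2^j}v|u_v|$, for $j\ge1$, with $T_{j+1}>T_j+j$.

A state has three components. The first is the last colour read, and is initially blank. It allows the instruction $\beta_n$ to tell whether $n$ is a change of the input.

The second is `start', `off', a colour $(c)$, or a pair of colours $(c,c')$, and is initially `start'. At time $2$ it becomes $(\kappa_2)$ if $2$ is a change, and `off' if not. After that it is altered only at changes $n$, as follows. If it is $(c)$, we reject when $n-2\notin D_c$ and otherwise replace it by $(c,\kappa_n)$. If it is $(c,c')$, we reject when $n-2\notin D_{c,c'}$ and otherwise replace it by `off'.

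The third is a bit, initially $0$. At time $T_j$ it is set to record whether $T_j$ is a change. At time $T_j+j$ we reject if both $T_j$ and $T_j+j$ are changes.

This uses $5\cdot22\cdot2=220$ states, and neither the states nor the initial state depend on $\Lambda$. An integer $n\ge2$ is a change of $\sigma^k\kappa$ exactly when $n+k$ is a change of $\kappa$. Hence $\kappa\in X_\beta$ if and only if:
\begin{itemize}
\item[(a)] every run of colour $c$ that begins at some $n\ge3$ has its length in $D_c$;
\item[(b)] any two consecutive runs, of colours $c$ and $c'$, the first beginning at some $n\ge3$, have their total length in $D_{c,c'}$;
\item[(c)] there are no $j\ge1$ and $n>T_j$ such that $n$ and $n+j$ are both changes.
\end{itemize}
Property (1) is now clear.

\textbf{Step 2:} To prove (2), take a branch with $\lambda(v_k)\to\lambda$ and let
\[
\kappa=(u_{v_0})^{v_0}(u_{v_1})^{v_1}(u_{v_2})^{v_2}\cdots,
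\]
where exponents denote repetition. Conditions (a) and (b) hold by the definition of $D_c$ and $D_{c,c'}$. The first $j$ factors have total length less than $T_j$. So a run beginning at $n>T_j$ lies in some $u_{v_k}$ with $k\ge j$, and has length at least $v_k>j$. This gives (c), and hence $\kappa\in X_\beta$.

By \eqref{eq:blocks}, $\fr(\kappa|n)\to\lambda$ as $n$ runs through the ends of the successive words $u_{v_k}$. If $k\ge1$, each copy of $u_{v_k}$ has length at most $261v_k^4$ and is preceded by at least $v_{k-1}^5\ge(v_k/3)^5$ letters. The ratio of these two quantities tends to $0$, so $\fr(\kappa|n)\to\lambda$ along all $n$.

\textbf{Step 3:} Suppose $\kappa\in X_\beta$ has infinitely many changes. By (c), only finitely many runs have any given length $j$, so the lengths tend to infinity. By (a), every run beginning at some $n\ge3$ has a unique label $(v,c)$ such that its colour is $c$ and its length is $\ell(v,c)$.

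Let $(v,c)$ and $(v',c')$ be the labels of two consecutive runs, so that $c\ne c'$. By (b),
\[
\ell(v,c)+\ell(v',c')=\ell(w,c)+\ell(w',c')
\]
for some $(w,c)\to(w',c')$. Lemma \ref{lem:lengths} gives $v=w$ and $v'=w'$, that is, $(v,c)\to(v',c')$. It follows that, after a finite prefix, $\kappa$ is equal to $u_{w_1}u_{w_2}\cdots$ with $w_{i+1}\in\{w_i,2w_i,2w_i+1\}$. Since the lengths of the runs tend to infinity, so do the $w_i$. Apart from repetitions, they therefore form the tail of a branch. By Lemma \ref{lem:tree} and \eqref{eq:blocks}, $\fr(u_{w_i})$ converges to some $\lambda\in\Lambda$. If $n_i$ is the position in $\kappa$ at which the $i$th of these words ends, then the weighted averages $\fr(\kappa|n_i)$ also converge to $\lambda$.
\end{proof}

\section{Local Dimensions of Cantor-like Measures with a Real Parameter}\label{sec:measures}

In this section we turn a checker into a self-similar measure. We first introduce the digits that carry out its computation. We then complete the digit set in two different ways, each of which keeps the local dimensions at all other points out of $(a,b)$.

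\subsection{Marked integers and exceptional points}

Fix $0<a<b$, an alphabet $\mathcal A=\{1,\dots,N\}$, and maps
\[
\chi:\mathcal A\to\mathcal C,\qquad\varphi:\mathcal A\to[a,b].
\]
We apply $\chi$ to sequences letter by letter. Let $Q$ be as in Proposition \ref{prop:freq}, let $L=\#Q+5$, and let $M$ be the number of instructions. We identify $Q$ with $\{3,\dots,L-3\}$, the symbol $\ast$ with $1$, and the set of instructions with $\{1,\dots,M\}$. Put
\[
G=2LM(N+2).
\]
Let $d\ge G$ be an integer and let $0<t<1/2$.

For $w\in\mathcal A$, $q\in Q$ and an instruction $\eta$, the integers
\[
z(2,w)=2d+2LMw,\qquad z(q,w,\eta)=qd+2L(Mw+\eta)
\]
will be called \emph{marked}. Each has the form $dm+i$, where $m\in\{2\}\cup Q$ and $i$ is a multiple of $2L$ with $2L\le i\le G-2L$. They are distinct, and any two differ by at least $2L$. The \emph{window} of a marked integer $z$ is
\[
W_z=\{z-L+1,\dots,z\}.
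\]
In the language of \cite{HHN}, the probabilities of the integers in a window make up one row of a transition matrix. We \emph{attach} digits to the marked integers as follows.
\begin{itemize}
\item To $z=z(2,w)$ we attach the digit $z-2$, with probability $d^{-\varphi(w)}$, and the digit $z-q_0-t$, with probability $d^{-b}$.
\item To $z=z(q,w,\eta)$ we attach the digit $z-\eta(q,\chi(w))$, with probability $d^{-b}$.
\end{itemize}
The digits attached to $z$ lie in $(z-L,z)$.

\begin{definition}
An IFS with probabilities is \textbf{adapted} if its digits are the attached digits, with the probabilities above, together with further digits in $[0,(d-1)L]$, none of which lies in $(z-L,z+G/d)$ for any marked $z$. These further digits are called \textbf{ordinary}.
\end{definition}

For an adapted IFS all digits lie in $[0,(d-1)L]$, so $K\subseteq[0,L]$.

Given a checker $\beta$, put
\[
t(\beta)=\sum_{n\ge1}2L\beta_nd^{-n}.
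\]
As $d\ge6LM$, we have $0<t(\beta)<1/2$. For $\omega\in\mathcal A^{\mathbb N}$, $q\in Q\cup\{1\}$ and a sequence of instructions $\eta=(\eta_n)$, put
\[
x(\omega)=2+\sum_{n\ge1}2LM\omega_nd^{-n},\qquad y(q,\omega,\eta)=q+\sum_{n\ge1}2L(M\omega_n+\eta_n)d^{-n}.
\]
Suppose $t=t(\beta)$. With $z=z(2,\omega_1)$ we have
\begin{equation}\label{eq:xmove}
d\,x(\omega)-(z-2)=x(\sigma\omega),\qquad d\,x(\omega)-(z-q_0-t)=y(q_0,\sigma\omega,\beta).
\end{equation}
For $q\in Q$, with $z=z(q,\omega_1,\eta_1)$ and $q'=\eta_1(q,\chi(\omega_1))$, we have
\begin{equation}\label{eq:ymove}
d\,y(q,\omega,\eta)-(z-q')=y(q',\sigma\omega,\sigma\eta).
\end{equation}
So the digit involving $t$ starts the checker $\beta$, and the subsequent digits follow its computation.

\begin{definition}
Let $t=t(\beta)$. The \textbf{exceptional points} are the points $x(\omega)$ with $\chi(\omega)\in X_\beta$, and the points $y(q,\omega,\eta)$ with $q\in Q$ such that $\eta$ does not reject $\chi(\omega)$ from $q$.
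\end{definition}

\begin{lemma}\label{lem:core}
Let $\mu$ be the self-similar measure of an adapted IFS with $t=t(\beta)$. The exceptional points belong to $K$, and the following hold.
\begin{enumerate}
\item At an exceptional point $y(q,\omega,\eta)$ the local dimension is $b$.
\item If $\chi(\omega)\in X_\beta$, then
\[
\dim_{loc}\mu(x(\omega))=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\varphi(\omega_k),
\]
where either side exists if and only if the other does.
\item If $\chi(\omega)\notin X_\beta$, then $x(\omega)$ is the image of some point $y(1,\omega',\eta')$ under a composition of maps of the IFS.
\end{enumerate}
\end{lemma}

\begin{proof}
Iterating \eqref{eq:ymove}, or the first identity in \eqref{eq:xmove}, gives a coding of each exceptional point.

The fractional parts of $d\,x(\omega)$ and $d\,y(q,\omega,\eta)$ lie between $2LM/(d-1)$ and $(G-2LM)/(d-1)$, and hence in $(1/d,(G-1)/d)$. Let $r\le r_0:=d^{-2}$ and $q\in Q$. Then the ball of radius $dr$ about either of these points is contained in $(z,z+G/d)$, where $z$ is the marked integer in \eqref{eq:xmove} or \eqref{eq:ymove}, respectively. Since $K\subseteq[0,L]$, only digits in $(z-L,z+G/d)$ can contribute to \eqref{eq:ss}, and these are exactly the digits attached to $z$. Thus
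\begin{align}
\mu(B(x(\omega),r))&=d^{-\varphi(\omega_1)}\mu(B(x(\sigma\omega),dr))+d^{-b}\mu(B(y(q_0,\sigma\omega,\beta),dr)),\label{eq:xrec}\\
\mu(B(y(q,\omega,\eta),r))&=d^{-b}\mu(B(y(q',\sigma\omega,\sigma\eta),dr)).\label{eq:yrec}
\end{align}
By compactness, $c_0=\inf_{x\in K}\mu(B(x,r_0))>0$. If $y=y(q,\omega,\eta)$ is exceptional, then so is $y(q',\sigma\omega,\sigma\eta)$, and iterating \eqref{eq:yrec} gives
\begin{equation}\label{eq:ybound}
c_0d^{-bn}\le\mu(B(y,r_0d^{-n}))\le d^{-bn}\quad\text{for all }n\ge0 .
\end{equation}
This proves (1).

For (2), put $P_n=d^{-(\varphi(\omega_1)+\cdots+\varphi(\omega_n))}$, with $P_0=1$. Iterating \eqref{eq:xrec},
\begin{align*}
\mu(B(x(\omega),r_0d^{-n}))={}&P_n\,\mu(B(x(\sigma^n\omega),r_0))\\
&+\sum_{k=1}^nP_{k-1}d^{-b}\mu(B(y(q_0,\sigma^k\omega,\beta),r_0d^{k-n})).
\end{align*}
As $\chi(\omega)\in X_\beta$, all the points $y(q_0,\sigma^k\omega,\beta)$ are exceptional. By \eqref{eq:ybound} and the inequality $\varphi\le b$, the $k$th term of the sum is at most $P_{k-1}d^{-b(n-k+1)}\le P_n$. Hence
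\[
c_0P_n\le\mu(B(x(\omega),r_0d^{-n}))\le(n+1)P_n,
\]
and (2) follows.

For (3), suppose $\beta$ rejects $\sigma^k\chi(\omega)$ from $q_0$, where $k\ge1$. Apply the first identity in \eqref{eq:xmove} $k-1$ times, then the second identity once, and then \eqref{eq:ymove} until the state $\ast=1$ is reached.
\end{proof}

\subsection{Measures with full support}\label{sub:full}

In this subsection we assume
\begin{equation}\label{eq:fullcond}
a>1,\qquad d=G,\qquad d^{a-1}>2L .
\end{equation}
As ordinary digits we take all the integers in $[0,(d-1)L]$ that lie in no window, together with the numbers $j-t$ for integers $d\le j<2d$. The marked integers lie in $[2d+2L,(L-2)d-2L]$, so no ordinary digit lies in any of the intervals $(z-L,z+1)$.

Each ordinary integer digit outside $[d,2d)$ is given probability $d^{-b}$. The probabilities of the remaining digits, $j$ and $j-t$ for $d\le j<2d$, are defined by requiring that, for every residue $r$,
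\begin{equation}\label{eq:columns}
\sum_{j\equiv r\ (\mathrm{mod}\ d)}p_j=\sum_{j\equiv r\ (\mathrm{mod}\ d)}p_{j-t}=\frac1{2d}.
\end{equation}
Here $j$ ranges over the integers, and $p_e=0$ if $e$ is not a digit. Each sum has exactly one term still to be defined. It has at most $L$ other non-zero terms, each at most $d^{-a}$. By \eqref{eq:fullcond} the new probabilities are positive, and the total is $1$. So we have an adapted IFS whose probabilities do not depend on $t$.

Condition \eqref{eq:columns} plays the role of the equal column sums of \cite[Section 5]{HHN}. It is the familiar sum rule for refinement equations, and it has its usual consequence.

\begin{lemma}\label{lem:period}
For every Borel set $E$ we have $\sum_{j\in\mathbb Z}\mu(E-j)=|E|$. In particular, $\mu$ is absolutely continuous, with density at most $1$.
\end{lemma}

\begin{proof}
Let $\widehat\mu(\xi)=\int\exp(2\pi\mathrm i\xi x)\,d\mu(x)$. By \eqref{eq:ss},
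\[
\widehat\mu(\xi)=\widehat\mu(\xi/d)\sum_ep_e\exp(2\pi\mathrm i\xi e/d).
\]
If $\xi=k$ is an integer not divisible by $d$, then by \eqref{eq:columns} the sum equals
\[
\frac{1+\exp(-2\pi\mathrm ikt/d)}{2d}\sum_{r=0}^{d-1}\exp(2\pi\mathrm ikr/d)=0 .
\]
So $\widehat\mu(k)=0$, and by induction $\widehat\mu(d^nk)=0$ for all $n\ge0$. Thus $\widehat\mu$ vanishes at every non-zero integer, and the image of $\mu$ in $\mathbb R/\mathbb Z$ is Lebesgue measure.
\end{proof}

Our substitute for the truly essential class is the set $U$ of points that have a neighbourhood $V$, and a constant $c>0$, such that $\mu(E)\ge c|E|$ for all Borel sets $E\subseteq V$. By Lemma \ref{lem:period}, the local dimension is $1$ at each point of $U$. By \eqref{eq:ss},
\begin{equation}\label{eq:pull}
\text{if $dx-e\in U$ for some digit $e$, then $x\in U$.}
\end{equation}

\begin{lemma}\label{lem:U}
If $0<x<L$ and $dx\notin[z,z+1]$ for every marked $z$, then $x\in U$. Moreover, $K=[0,L]$.
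\end{lemma}

\begin{proof}
Let $E\subseteq(1-1/d,2+1/d)$ be Borel. Any integer $j$ with $\mu(dE-j)>0$ lies in $[d-L,2d]$, and so is a digit. With $p_\ast$ the least probability of a digit, Lemma \ref{lem:period} gives
\[
\mu(E)\ge p_\ast\sum_{j\in\mathbb Z}\mu(dE-j)=p_\ast d\,|E| .
\]
Hence $[1,2]\subseteq U$. Using the digits in $[(L-2)d-L,(L-1)d]$, we obtain $[L-2,L-1]\subseteq U$ in the same way.

If $1/d\le x<1$, then $e=\lfloor dx\rfloor-1$ is a digit and $dx-e\in[1,2)$, so $x\in U$. Repeated use of \eqref{eq:pull} with the digit $0$ now shows that $(0,1)\subseteq U$. This argument used only the digits $e=0,\dots,d-2$. The numbers $(d-1)L-e$ are digits as well, so the reflected argument gives $(L-1,L)\subseteq U$.

Now let $x\in[2,L-2]$ satisfy the hypothesis and put $e=\lceil dx\rceil-1$, so that $dx-e\in(0,1]$. If $e$ lies in no window, it is a digit and $x\in U$. If $e\in W_z$, then $z-L+1<dx\le z+1$, and the hypothesis forces $dx<z$. In that case $e'=\lfloor dx\rfloor+1-L$ belongs to $[z-2L+2,z-L]$, which meets no window. So $e'$ is a digit with $dx-e'\in[L-1,L)$, and again $x\in U$.

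The points just considered belong to $K\subseteq\bigcup_eS_e([0,L])$, as do the fixed points $0$ and $L$. If $dx\in[z,z+1]$, then $x\in S_e([0,L])$ for the integer digit $e$ attached to $z$. Therefore $[0,L]=\bigcup_eS_e([0,L])$, which means that $K=[0,L]$.
\end{proof}

\begin{proposition}\label{prop:full}
Assume \eqref{eq:fullcond} and let $t=t(\beta)$. The local dimension of $\mu$ is $b$ at $0$ and at $L$, and is $1$ at every point of $(0,L)$ that is not exceptional.
\end{proposition}

\begin{proof}
All digits other than $0$ are at least $1$, so $\mu([0,r])=d^{-b}\mu([0,dr])$ when $dr<1$. Hence $\dim_{loc}\mu(0)=b$. The same reasoning applies at $L$.

It remains to show that every $x\in(0,L)\setminus U$ is exceptional. By Lemma \ref{lem:U}, $dx\in[z,z+1]$ for a marked integer $z=dm+i$, where $2L\le i\le d-2L$. In particular, $x$ is not an integer and $m=\lfloor x\rfloor$. Let $z-m'$ be the integer digit attached to $z$, and put $x'=dx-(z-m')\in[m',m'+1]$. By \eqref{eq:pull}, $x'\in(0,L)\setminus U$. Thus $m'\ne1$ and $m'=\lfloor x'\rfloor$, and we have
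\[
x-m=\frac{i+(x'-m')}{d}.
\]
If $m=2$, then $z=z(2,w)$ for some $w$, and $m'=2$. If $m\in Q$, then $z=z(m,w,\eta)$ for some $w$ and $\eta$, and $m'=\eta(m,\chi(w))\in Q$.

Now repeat the argument with $x'$, and so on. If $m\in Q$, we find that $x=y(m,\omega,\eta)$ for sequences $\omega$ and $\eta$ along which the state $1$ is never reached, so $x$ is exceptional. If $m=2$, we find that $x=x(\omega)$ for some $\omega$. Since all points $y(1,\omega',\eta')$ lie in $[1,2]\subseteq U$, Lemma \ref{lem:core}(3) and \eqref{eq:pull} show that $\chi(\omega)\in X_\beta$.
\end{proof}

\subsection{Measures without full support}\label{sub:thin}

To reach exponents $a\le1$ we use a sparser set of digits. In this subsection we assume
\begin{equation}\label{eq:thincond}
d\ge2G,\qquad d^a>4LG .
\end{equation}
As ordinary digits we take the numbers
\begin{equation}\label{eq:form}
dm+j-\varepsilon t,\qquad m\in\{0,\dots,L-1\},\quad j\in\{1,\dots,G\},\quad\varepsilon\in\{0,1\},
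\end{equation}
for which $dm+j$ lies in no window. They belong to $[0,(d-1)L]$. None of them lies in $(z-L,z+G/d)$ for a marked $z$, because $1-t>1/2\ge G/d$. Note that a digit attached to $z$ also has the form \eqref{eq:form}, with $dm+j\in W_z$, and that a digit determines $m$, $j$ and $\varepsilon$.

There are fewer than $G$ attached digits, so their total probability is at most $Gd^{-a}<1/2$. We share the remainder equally among the ordinary digits, each of which then has probability at least $1/(4LG)$. Again we have an adapted IFS whose probabilities do not depend on $t$.

\begin{proposition}\label{prop:thin}
Assume \eqref{eq:thincond} and let $t=t(\beta)$. At every point of $K$ that is not exceptional, the upper local dimension of $\mu$ is at most $\log(4LG)/\log d$, which is less than $a$.
\end{proposition}

\begin{proof}
In this proof, let $U$ be the set of points having a coding $(e_n)$ in which all but finitely many digits are ordinary. Clearly \eqref{eq:pull} holds for this set. If $x\in U$, then for some $C>0$ and all $n$,
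\[
\mu(B(x,Ld^{-n}))\ge p_{e_1}\cdots p_{e_n}\ge C(4LG)^{-n}.
\]
So it suffices to prove that each point of $K\setminus U$ is exceptional.

\textbf{Step 1:} Let $0\le m\le L-1$ and $1\le i<G+L$ be integers such that $dm+i$ is not marked. We claim that $dm+i-m'$ is an ordinary digit for some $m'\in\{0,L-1\}$.

If $i>G$, take $m'=L-1$. Then $G-L+2\le i-m'\le G$, so $dm+i-m'$ lies in no window. If $i\le G$ and $dm+i$ lies in no window, take $m'=0$. In the remaining case $z-L+1\le dm+i\le z-1$ for some marked $z\ge dm+2L$, and we take $m'=L-1$. Then $dm+i-m'\in[z-2L+2,z-L]$, so this integer lies in no window and $1\le i-m'\le G$.

\textbf{Step 2:} Suppose
\begin{equation}\label{eq:expansion}
x=m_1+\sum_{n\ge1}(i_n-\varepsilon_nt)d^{-n},
\end{equation}
with integers $0\le m_1\le L-1$, $1\le i_n<G+L$ and $\varepsilon_n\in\{0,1\}$. We claim that if $dm_1+i_1$ is not marked, then $x\in U$.

Since $i_n<d$, neither $i_n$ nor $d(L-1)+i_n$ is marked. So by Step 1 we can choose $m_2,m_3,\dots\in\{0,L-1\}$ successively so that every
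\[
e_n=dm_n+i_n-m_{n+1}-\varepsilon_nt
\]
is an ordinary digit. The series $\sum(dm_n-m_{n+1})d^{-n}$ telescopes to $m_1$, so $(e_n)$ is a coding of $x$.

In particular, all points $y(1,\omega',\eta')$ belong to $U$. By Lemma \ref{lem:core}(3), a point $x(\omega)$ outside $U$ is therefore exceptional.

\textbf{Step 3:} Let $x\in K\setminus U$ have coding $e_n=dm_n+j_n-\varepsilon_nt$, written as in \eqref{eq:form}, and put $i_n=j_n+m_{n+1}$. Then \eqref{eq:expansion} holds. For each $n$, the point with coding $(e_n,e_{n+1},\dots)$ also lies outside $U$ and has the corresponding shifted expansion. By Step 2, $z_n=dm_n+i_n$ is marked for every $n$, and so $m_n\in\{2\}\cup Q$. Since $dm_n+j_n=z_n-m_{n+1}\in W_{z_n}$, the digit $e_n$ must be attached to $z_n$. Consequently:
\begin{itemize}
\item if $m_n\in Q$, then $z_n=z(m_n,\omega_n,\eta_n)$ for some $\omega_n$ and $\eta_n$, with $\varepsilon_n=0$ and $m_{n+1}=\eta_n(m_n,\chi(\omega_n))\in Q$;
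\item if $m_n=2$, then $z_n=z(2,\omega_n)$ for some $\omega_n$, and $(m_{n+1},\varepsilon_n)$ is either $(2,0)$ or $(q_0,1)$.
\end{itemize}
If $m_1\in Q$, then $x=y(m_1,\omega,\eta)$ is exceptional. If $m_n=2$ for all $n$, then $x=x(\omega)$, which is exceptional by Step 2.

Otherwise there is a last index $k$ with $m_k=2$. Substituting the series for $t(\beta)$ in \eqref{eq:expansion} gives
\[
x=2+\sum_{n\le k}2LM\omega_nd^{-n}+\sum_{n>k}2L(M\omega_n+\eta_n-\beta_{n-k})d^{-n}.
\]
If $\eta_n=\beta_{n-k}$ for all $n>k$, then $x=x(\omega)$ and we are done as before. If not, let $l>k$ be the first index at which they differ. Applying $S_e^{-1}$ for the digits $e=z(2,\omega_n)-2$, $n=1,\dots,l-1$, in turn, takes $x$ to
\[
2+\sum_{n\ge l}2L(M\omega_n+\eta_n-\beta_{n-k})d^{-(n-l+1)} .
\]
All the coefficients here lie in $[2L,G]$. The first is not a multiple of $2LM$, since $0<|\eta_l-\beta_{l-k}|<M$, so adding $2d$ to it does not give a marked integer. By Step 2 this point belongs to $U$. Then so does $x$, a contradiction.
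\end{proof}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $0<a<b$ and $0\le\theta<\min(a,1)$. There are an integer $d$, finite sets $J_0,J_1\subseteq\mathbb Z$ and positive probabilities, not depending on $t$, such that the self-similar measures $\mu_t$ of the systems
\[
\Big\{\frac{x+j}{d}:j\in J_0\Big\}\cup\Big\{\frac{x+j-t}{d}:j\in J_1\Big\},\qquad0<t<\tfrac12,
\]
have the following property. For every upper semianalytic $f:(a,b)\to\{-\infty\}\cup[0,\theta]$ there is a parameter $t$ for which
\[
\dim_HE_{\mu_t}(\alpha)=\dim_PE_{\mu_t}(\alpha)=f(\alpha)\quad\text{for all }\alpha\in(a,b).
\]
If $a>1$, we can arrange in addition that the support of $\mu_t$ is an interval, that $\mu_t$ has density at most $1$, and that for this parameter the local dimensions of $\mu_t$ outside $(a,b)$ are precisely $1$, $a$ and $b$.
\end{theorem}

\begin{proof}
\textbf{Step 1:} We choose the family. For an integer $g\ge2$, let $\mathcal A$ have one letter of each of the colours $1$ and $2$, and $g$ letters of each of the colours $3$ and $4$. Let $\varphi=a$ on the letters of colours $1$ and $3$, and $\varphi=b$ on the others. Then $G=2LM(2g+4)$, where $L$ and $M$ are absolute constants. Write $h=\log g/\log d$.

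If $a>1$, take $d=G$. For large $g$ we have \eqref{eq:fullcond} and $h>\theta$, and we use the IFS of Subsection \ref{sub:full}. If $a\le1$, fix $\theta'\in(\theta,a)$ and take $d=\lceil g^{1/\theta'}\rceil$. For large $g$ we have \eqref{eq:thincond} and $h>\theta$, and we use the IFS of Subsection \ref{sub:thin}.

\textbf{Step 2:} We choose $t$. For $\lambda\in\Delta$ put
\[
\Phi(\lambda)=a(\lambda_1+\lambda_3)+b(\lambda_2+\lambda_4),\qquad H(\lambda)=h(\lambda_3+\lambda_4).
\]
The map $(\Phi,H)$ takes $\Delta$ onto $[a,b]\times[0,h]$. If $\kappa=\chi(\omega)$, then the average of $\varphi$ over $\omega|n$ is $\Phi(\fr(\kappa|n))$. The number of words in $\mathcal A^n$ with colours $\kappa|n$ is $d^{\,nH(\fr(\kappa|n))}$.

Given $f$, let
\[
\Lambda=\{\lambda\in\Delta:a<\Phi(\lambda)<b\text{ and }H(\lambda)\le f(\Phi(\lambda))\}\cup\{(1,0,0,0)\}.
\]
The inequality $H(\lambda)\le f(\Phi(\lambda))$ says that, for every rational $s$, either $H(\lambda)\le s$ or $f(\Phi(\lambda))>s$. Hence $\Lambda$ is a non-empty analytic set. Let $\beta$ be the checker given by Proposition \ref{prop:freq}, let $t=t(\beta)$, and write $\mu=\mu_t$. By Lemma \ref{lem:core}, together with Proposition \ref{prop:full} or \ref{prop:thin}, we have for $a<\alpha<b$,
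\begin{equation}\label{eq:level}
E_\mu(\alpha)=\{x(\omega):\chi(\omega)\in X_\beta\text{ and }\Phi(\fr(\chi(\omega)|n))\to\alpha\}.
\end{equation}
Observe also that $|x(\omega)-x(\omega')|\le d^{-n}$ if $\omega|n=\omega'|n$, while otherwise $|x(\omega)-x(\omega')|\ge(2LM-1)d^{-n}>d^{-n}$.

\textbf{Step 3:} We prove the lower bound. Let $\alpha\in(a,b)$ and suppose $f(\alpha)\ge0$. Choose $\lambda\in\Delta$ with $\Phi(\lambda)=\alpha$ and $H(\lambda)=f(\alpha)$. Then $\lambda\in\Lambda$, so there is some $\kappa\in X_\beta$ with $\fr(\kappa|n)\to\lambda$. By \eqref{eq:level}, the non-empty compact set $\{x(\omega):\chi(\omega)=\kappa\}$ is contained in $E_\mu(\alpha)$.

Let $\rho$ be the distribution of $x(\omega)$ when the $\omega_n$ are independent and $\omega_n$ is uniform among the letters of colour $\kappa_n$. All points $x(\omega)$ in an interval $I$ of length $d^{-n}$ have the same $\omega|n$, so
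\[
\rho(I)\le d^{-nH(\fr(\kappa|n))}=d^{-n(f(\alpha)+o(1))}.
\]
The mass distribution principle gives $\dim_HE_\mu(\alpha)\ge f(\alpha)$.

\textbf{Step 4:} We prove the upper bound. Let $\alpha\in(a,b)$, let $x(\omega)\in E_\mu(\alpha)$, and put $\kappa=\chi(\omega)\in X_\beta$. As $\alpha\ne a,b$, the sequence $\kappa$ is not eventually constant. Let $\lambda\in\Lambda$ and $(n_i)$ be as in Proposition \ref{prop:freq}(3). Then $\Phi(\lambda)=\alpha$, so $0\le H(\lambda)\le f(\alpha)$. In particular, $E_\mu(\alpha)$ is empty when $f(\alpha)=-\infty$.

Consider a run of $\kappa$ occupying positions $n+1,\dots,n'$. The sum of $\varphi(\omega_k)$ over these positions is $a(n'-n)$ or $b(n'-n)$. By \eqref{eq:level} it is also $\alpha(n'-n)+o(n')$ as $n\to\infty$. Hence $n'-n=o(n')$. There are only four runs between $n_i$ and $n_{i+1}$, so $n_{i+1}/n_i\to1$, and therefore $\fr(\kappa|n)\to\lambda$ along all $n$. Furthermore, since the lengths of the runs tend to infinity, $\kappa|n$ has $o(n)$ changes.

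Fix $0<\epsilon<1/2$. We have shown that $E_\mu(\alpha)\subseteq\bigcup_mF_m$, where $F_m$ is the set of points $x(\omega)$ such that, for all $n\ge m$, the word $\chi(\omega)|n$ has at most $\epsilon n$ changes and $H(\fr(\chi(\omega)|n))\le f(\alpha)+\epsilon$. The number of words in $\mathcal C^n$ with at most $\epsilon n$ changes is at most
\[
\sum_{j\le\epsilon n}\binom nj4^{j+1}\le4d^{\,n\delta(\epsilon)},
\]
where $\delta(\epsilon)\to0$ as $\epsilon\to0$. So, for $n\ge m$, the set $F_m$ can be covered by at most $4d^{\,n(f(\alpha)+\epsilon+\delta(\epsilon))}$ intervals of length $d^{-n}$. Packing dimension is countably stable and is bounded by upper box dimension, so $\dim_PE_\mu(\alpha)\le f(\alpha)+\epsilon+\delta(\epsilon)$. Letting $\epsilon\to0$ and using $\dim_H\le\dim_P$ proves the first assertion.

\textbf{Step 5:} Suppose $a>1$. The statements about the density and the support are Lemmas \ref{lem:period} and \ref{lem:U}. By Lemma \ref{lem:core} and Proposition \ref{prop:full}, all local dimensions lie in $\{1\}\cup[a,b]$, and $1$ and $b$ are attained. The value $a$ is attained at $x(\omega)$, where $\omega$ is the constant sequence of colour $1$.
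\end{proof}

\begin{corollary}\label{cor:char}
Let $I\subseteq(0,\infty)$ be a compact interval and let $f:I\to\{-\infty\}\cup[0,1]$ satisfy $\sup f<\min(1,\min I)$. The following are equivalent.
\begin{enumerate}
\item $f$ is the restriction to $I$ of the spectrum of a self-similar measure on $\mathbb R$.
\item $f$ is the restriction to $I$ of the spectrum of a Borel probability measure on $\mathbb R$.
\item $f$ is upper semianalytic.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition \ref{prop:nec}. Assuming (3), choose $(a,b)\supseteq I$ with $a>\max(0,\sup f)$, extend $f$ by $-\infty$, and apply Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:sets}
Let $A\subseteq(1,\infty)$ be an analytic set with a least and a greatest element. There is an equicontractive self-similar measure on $\mathbb R$, with bounded density and with support an interval, whose set of local dimensions is exactly $\{1\}\cup A$.
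\end{corollary}

\begin{proof}
If $A$ has more than one element, apply Theorem \ref{thm:main} with $a=\min A$, $b=\max A$, and $f$ equal to $0$ on $A\cap(a,b)$ and to $-\infty$ elsewhere. If $A=\{b\}$, use the IFS of Subsection \ref{sub:full} with any $a\in(1,b)$, large $N$, $\varphi\equiv b$ and any checker, and apply Lemma \ref{lem:core} and Proposition \ref{prop:full}.
\end{proof}

\section{Spectra that are not piecewise concave}\label{sec:examples}

Our first example answers Rutar's question, whichever convention is adopted for the dimension of the empty set.

\begin{example}
By Theorem \ref{thm:main}, there is a self-similar measure $\mu$ with bounded density such that
\[
f_\mu(\alpha)=\tfrac14+\left(\alpha-\tfrac52\right)^2\quad\text{for }2<\alpha<3 .
\]
This function is strictly convex, so a concave function lying below it can agree with it at no more than one point of $(2,3)$. Hence $f_\mu$ is not the maximum of finitely many, or even of countably many, concave functions.
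\end{example}

\begin{example}
Let $C\subseteq[0,1]$ be the middle-third Cantor set. By Corollary \ref{cor:sets}, each of
\[
\{1,2\}\cup\{2+1/n:n\in\mathbb N\},\qquad\{1\}\cup(2+C),\qquad\{1\}\cup([2,3]\cap\mathbb Q)
\]
is the set of local dimensions of a self-similar measure. The first has infinitely many isolated points, the second has uncountably many components, and the third is not closed. Taking $A$ to be a non-Borel analytic subset of $[2,3]$ that contains $2$ and $3$, we obtain a self-similar measure whose set of local dimensions is not a Borel set.
\end{example}

\begin{example}
The same behaviour occurs at exponents less than $1$. There is a self-similar measure whose spectrum on $(1/2,3/4)$ is equal to $1/3$ at the rationals and to $1/4$ at the irrationals. Every value in this interval is a local dimension, but the spectrum is continuous at none of them.
\end{example}

\begin{remark}
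Our construction leaves the setting of \cite{HHN,HR,Ru}. Suppose $\chi(\omega)\in X_\beta$. By \eqref{eq:xmove} and \eqref{eq:ymove}, for each $n\ge1$ the point $x(\omega)$ lies in two images of $K$ of level $n$ whose normalized distance is $q-2+t(\sigma^{n-1}\beta)$, for some $q\in Q$. Unless $\beta$ is eventually periodic, these distances take infinitely many values, so the IFS is not of finite type.

The construction also needs a very large number of contractions and a specially chosen translation. We do not know whether the set of local dimensions can have infinitely many components when all the parameters of the IFS are algebraic, nor what replaces Corollary \ref{cor:char} when $\sup f\ge\min(1,\min I)$.
\end{remark}

\end{document}
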